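\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\mbox{\sc ch}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\mypara}[1]{\medskip\noindent\textbf{#1}}

\title{Minimum Perimeter-Sum Partitions in Optimal Time for Two Clusters\\ and Almost Linear Time for $k$ Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in the plane, we want to divide them into $k$ clusters whose convex hulls have the smallest possible total perimeter. For $k=2$, the best known algorithm, by Abrahamsen, de~Berg, Buchin, Mehr, and Mehrabi, needs $O(n\log^2 n)$ time and space. We give a deterministic algorithm that needs $O(n\log n)$ time and $O(n)$ space, which is optimal. For $k\geq3$, only polynomial bounds of high degree were known. For every fixed $k$ and $\eps>0$ we give an exact algorithm running in $O(n^{1+\eps}\log^c\Delta)$ time, where $\Delta$ is the spread of the points and $c$ depends only on~$k$.
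\end{abstract}

\section{Introduction}
In a geometric clustering problem, a point set has to be divided into a prescribed number of groups that are as small as possible. Many notions of size have been studied, among them the radius, the diameter, and the area of the convex hull. Here the size of a planar set $S$ is the perimeter $\per(S)$ of its convex hull $\ch(S)$, and the sizes of the clusters are added. Equivalently, we must enclose a set $P$ of $n$ points by at most $k$ fences of minimum total length. We denote this length by $\opt_k(P)$. A segment has twice its length as perimeter, and a single point and the empty set have perimeter zero.

The case $k=2$ goes back to Mitchell and Wynters~\cite{mw}, who solved it in $O(n^2)$ time and asked for a subquadratic algorithm. Rokne et al.~\cite{rww} obtained linear space with $O(n^2\log n)$ time. The question was answered by Abrahamsen, de~Berg, Buchin, Mehr, and Mehrabi~\cite{abbmm}. They generate $O(n)$ candidate partitions from a compressed quadtree and evaluate them by range queries. With the data structure of Oh and Ahn~\cite{oa}, this takes $O(n\log^2 n)$ time and space. They also observed that the maximum-gap problem~\cite{lw} gives an $\Omega(n\log n)$ lower bound for algebraic computation trees. To our knowledge, the gap between these bounds has remained open.

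Much less is known for $k\geq3$. Capoyleas et al.~\cite{crw} gave an $O(n^{6k})$ algorithm; see also Arkin et al.~\cite{akm}. Abrahamsen et al.~\cite{fencing} showed that the problem is polynomial even when $k$ is part of the input, with a reported running time of $O(n^{27})$. Near-linear algorithms exist for two related problems. In one, each cluster has an opening cost and the number of clusters is free~\cite{fencing}. In the other, all clusters but one must be single points~\cite{outliers}. For comparison, the sum of the radii of $k$ planar clusters can be minimized in $O(n^{k-1}\,\mathrm{polylog}\,n)$ time~\cite{radii,fg}.

\subsection{Our contribution}
We close the gap for $k=2$ with an algorithm that uses $O(n\log n)$ time and $O(n)$ space (Theorem~\ref{th:two}). Its starting point is the separation theorem of~\cite{abbmm}: two optimal clusters are separated by a line with one of a few orientations, or their distance is at least a small constant times the smaller perimeter. We prove a version in which the distance exceeds twice the smaller diameter. The smaller cluster is then a single-linkage cluster, and it is cut out of $P$ by a quadrant. These two facts make range searching for convex hulls unnecessary.

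We then turn to more clusters. Let $\Delta$ be the \emph{spread} of $P$, the ratio of its largest to its smallest distance, rounded up to $2$ if it is smaller. For every fixed $k$ and $\eps>0$ we compute an optimal partition in $O(n^{1+\eps}\log^c\Delta)$ time, where $c$ depends only on $k$ (Theorem~\ref{th:k}). This is $O(n^{1+\eps})$ for every $\eps>0$ when the coordinates are integers with $n^{o(1)}$ bits. We show that an optimal partition consists of intervals in a quadtree-like order of the points, from which a few small sets have been removed. The best partition of this form is found by an exchange argument, in the spirit of searching in multidimensional Monge arrays~\cite{ap}.

Both algorithms are deterministic and work on the real RAM with square roots. Neither uses the floor function.

\section{The algorithm for two clusters}\label{se:two}
Let $u_\theta:=(\cos\theta,\sin\theta)$, and let $h_S(\theta):=\max_{p\in S}\langle p,u_\theta\rangle$ be the support function of~$S$. Throughout the paper we use Cauchy's formula $\per(S)=\int_0^{2\pi}h_S(\theta)\,d\theta$, valid for $S\neq\emptyset$.

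\subsection{Geometric properties of an optimal partition}
Let $n\geq2$, and let $(P_1,P_2)$ be an optimal bipartition with $\diam(P_2)\leq\diam(P_1)$. Call a line \emph{canonical} if the direction of its normal is a multiple of $\pi/32$.

\begin{theorem}\label{th:sep}
The sets $P_1$ and $P_2$ are strictly separated by a canonical line, or the distance between $\ch(P_1)$ and $\ch(P_2)$ exceeds $2\,\diam(P_2)$.
\end{theorem}

The proof compares the projections of the two clusters, as in Hadwiger's work on nonseparable convex sets~\cite{hadwiger}. On average, the gaps between the projections must outweigh their overlaps. If only few directions show a gap, then the gap has to be wide. Write $h_i:=h_{P_i}$ and
\[
\omega(\theta):=\min\big(h_1(\theta),h_2(\theta)\big)+\min\big(h_1(\theta+\pi),h_2(\theta+\pi)\big).
\]
This is the length of the overlap of the projections in direction $\theta$, or minus the length of the gap between them.

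\begin{lemma}\label{le:overlap}
We have $\int_0^\pi\omega(\theta)\,d\theta<0$. In particular, $\ch(P_1)$ and $\ch(P_2)$ are disjoint.
\end{lemma}
\begin{proof}
Since $h_P=\max(h_1,h_2)$, the integral equals $\per(P_1)+\per(P_2)-\per(P)$. This is negative, because splitting off one vertex of $\ch(P)$ already costs less than $\per(P)$. If the hulls had a common point, $\omega$ would be nonnegative everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sep}]
Let $d>0$ be the distance between the hulls, let $\rho:=\diam(P_2)$, and let $D$ be the Minkowski difference $\ch(P_1)-\ch(P_2)$. Measure angles so that $-du_0$ is the point of $D$ closest to the origin. Then $\langle z,u_0\rangle\leq-d$ for all $z\in D$. Expanding the two minima gives
\begin{equation}\label{eq:omega}
\omega(\theta)=\min\big(w_1(\theta),\,w_2(\theta),\,h_D(\theta),\,h_D(\theta+\pi)\big),
\end{equation}
where $w_i(\theta)$ is the width of $P_i$ in direction $\theta$.

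The directions with $h_D(\theta)<0$ are normals of strictly separating lines. They form an open arc $(-\beta_1,\beta_2)$ containing $0$. Suppose that no canonical line separates the clusters, so that $\beta:=\beta_1+\beta_2\leq\pi/32$. Within $[0,\pi]$, the function $\omega$ is negative on a set of measure $\beta$, and it is never below $-d$. Lemma~\ref{le:overlap} therefore gives
\begin{equation}\label{eq:pos}
\int_0^\pi\max(\omega(\theta),0)\,d\theta<\beta d.
\end{equation}

Since $h_D(\beta_2)=0$, some $z\in D$ is orthogonal to $u_{\beta_2}$. From $\langle z,u_0\rangle\leq-d$ we get $z=|z|u_{\beta_2+\pi/2}$ and $|z|\geq d/\beta$. Hence $h_D(\theta)\geq(d/\beta)\sin(\theta-\beta_2)$ whenever the sine is positive. Symmetrically, $h_D(\theta+\pi)\geq(d/\beta)\sin(\theta+\beta_1)$. Both bounds are at least $d/(2\beta)$ on the interval $[\pi/6+\beta,\,5\pi/6-\beta]$.

Projecting a diameter of $P_i$ shows that $w_i(\theta)\geq\rho\sin(\pi/12)\geq\rho/4$, except on a subset of $[0,\pi]$ of measure $\pi/6$. By~\eqref{eq:omega}, we thus have $\omega\geq\min(\rho/4,\,d/(2\beta))$ on a set of measure at least $\pi/3-2\beta>0.85$. Now~\eqref{eq:pos} gives $0.85\cdot\min(\rho/4,\,d/(2\beta))<\beta d$. As $0.85/(2\beta)>\beta$, it follows that $d>0.85\rho/(4\beta)\geq2\rho$.
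\end{proof}

A \emph{single-linkage cluster} is one of the $2n-1$ components that arise when the edges of a fixed Euclidean minimum spanning tree of $P$ are inserted in order of length. Each corner of the axis-parallel bounding box of a set is the apex of a closed axis-parallel quadrant containing the box. We call these the four \emph{quadrants of the set}.

\begin{lemma}\label{le:quadrant}
In the second case of Theorem~\ref{th:sep}, $P_2$ is a single-linkage cluster, and $P_2=P\cap Q$ for one of its quadrants~$Q$.
\end{lemma}
\begin{proof}
Once all edges of length at most $\rho$ have been inserted, $P_2$ is a component. Let $v$ be a unit vector with $\langle q-p,v\rangle\geq d$ for all $p\in P_1$ and $q\in P_2$. By symmetry, assume that both coordinates of $v$ are nonnegative. The lower left corner $c$ of the bounding box of $P_2$ is within distance $\sqrt2\rho<d$ of $P_2$. Thus $\langle c,v\rangle>\langle p,v\rangle$ for all $p\in P_1$, and the quadrant with apex $c$ avoids $P_1$.
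\end{proof}

\subsection{The algorithm}
We compute the best partition for each of the two cases of Theorem~\ref{th:sep} and return the better one. This gives the following result.

\begin{theorem}\label{th:two}
A minimum perimeter-sum bipartition of $n$ points in the plane can be computed in $O(n\log n)$ time and $O(n)$ space.
\end{theorem}

We first rotate $P$ slightly so that no two points share a coordinate. A sufficiently small angle can be read off from the sorted coordinates.

\subsubsection{The best partition with a canonical separating line}
This case is handled as in~\cite{abbmm}. For each of the $32$ orientations we sort the points. Graham's scan, run from both ends, then yields the perimeters of all prefixes and all suffixes. This takes $O(n\log n)$ time and $O(n)$ space.

\subsubsection{The best partition with large separation distance}
By Lemma~\ref{le:quadrant}, the following steps suffice.
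\begin{enumerate}
\item Compute the size, bounding box, and perimeter of every single-linkage cluster.
\item Find the pairs $(C,Q)$, where $C\neq P$ is such a cluster and $Q$ a quadrant of $C$, with $C=P\cap Q$.
\item Compute $\per(P\setminus Q)$ for each of these pairs.
\end{enumerate}

\mypara{Step 1: Measuring the clusters.}
A minimum spanning tree can be found in $O(n\log n)$ time and $O(n)$ space~\cite{sh}. Sizes and bounding boxes are easy to maintain while its edges are inserted. For each current component we also keep the upper hull as a linked list, stored in a balanced tree ordered by $x$-coordinate, together with its length. Lower hulls are treated in the same way.

When components with $n_1\leq n_2$ points are joined, we merge their lists. The algorithm of Brown and Tarjan~\cite{bt} does this in $O(n_1\log(2n_2/n_1))$ time and changes $O(n_1)$ links. Starting from these links, we delete non-convex vertices until the chain is convex, and we update the length with every change.

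A deleted point never returns to an upper hull, so all deletions together take $O(n\log n)$ time. For the merging, we charge $O(\log((n_1+n_2)/n_1))$ to each point of the smaller component. The charges to any one point telescope to $O(\log n)$.

\mypara{Step 2: Testing the quadrants.}
Since $C\subseteq Q$, it suffices to compare $|C|$ with $|P\cap Q|$. All $O(n)$ counts are obtained by sweeps with a balanced tree, in $O(n\log n)$ time and $O(n)$ space.

\mypara{Step 3: Measuring the complements.}
The complement of a quadrant is the union of two halfplanes, and this is what makes the following lemma possible.

\begin{lemma}
After $O(n\log n)$ preprocessing time and with $O(n)$ space, $\per(P\setminus Q)$ can be computed in $O(\log n)$ time for any axis-parallel quadrant $Q$.
\end{lemma}
\begin{proof}
Run Graham's scan from left to right, and let the parent of each point be its predecessor on the upper hull at the time of its insertion. The upper hull of each prefix is a path to the root of this tree. We store the Euclidean length of each such path. We also build a linear-size structure that answers level-ancestor queries in constant time~\cite{bf}. We do the same for both hull chains in all four axis directions. For any axis-parallel halfplane $H$, the vertices of $\ch(P\cap H)$ can now be accessed by index in constant time, and so can the lengths of its boundary arcs.

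By symmetry, let $Q=\{x\geq a,\ y\geq b\}$. Then $P\setminus Q=L\cup B$, where $L:=P\cap\{x<a\}$ and $B:=P\cap\{y<b\}$. A vertex of the upper hull of $L\cup B$ with $x<a$ is a vertex of the upper hull of $L$. One with $x\geq a$ is a vertex of the upper hull of $B$. So we need the upper hull of two convex chains, namely the upper hull of $L$ and the vertices with $x\geq a$ on the upper hull of $B$.

The second chain is located by binary search. The chains are separated by a vertical line, so their upper common tangent can be found in $O(\log n)$ time~\cite{ovl}. The length of the upper hull follows, and the lower hull is handled in the same way.
\end{proof}

This completes the proof of Theorem~\ref{th:two}.

\section{The algorithm for $k$ clusters}\label{se:k}
In this section $k$ is fixed and $n>k$. The notation $\Ot(\cdot)$ hides a factor $\log^c\Delta$, where $c$ depends only on~$k$. Constants may depend on $k$ and on the desired exponent. Note that $n=O(\Delta^2)$, so $\log n=\Ot(1)$.

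\subsection{Geometric properties of an optimal partition}
A \emph{hierarchy} starts from a half-open parallelogram containing $P$. Every nonempty cell is cut into $\Lambda\times\Lambda$ congruent children, for a constant $\Lambda$, down to a depth $O(\log\Delta)$ at which no cell holds two points. Each cell also carries a linear order of its children. These orders arrange $P$ in a list in which the points of every cell are consecutive. A \emph{position} is a gap in this list or one of its two ends.

An \emph{atom} is the set of points in the union of some children of one cell. Each point lies in $O(\log\Delta)$ atoms. Moreover, only $O(\log\Delta)$ atoms have points on both sides of a given position, since the cell of such an atom contains the points next to that position.

A \emph{layout} has two ingredients. The first is a sequence of positions $b_1\leq\dots\leq b_{m-1}$, the \emph{cuts}, which divide the list into \emph{parts} $I_1,\dots,I_m$. The second is a sequence of possibly empty atoms $A_1,\dots,A_r$ with budgets $k_j\geq1$, where $m+\sum_jk_j\leq k$. The cost of the layout is
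\[
\sum_{i=1}^m\per\Big(I_i\setminus\bigcup_jA_j\Big)+\sum_{j=1}^r\max\big(\opt_{k_j}(A_j),\,\diam(A_j)\big).
\]
We call the $j$th term of the second sum the \emph{price} of $A_j$. Every layout yields a cover of $P$ by at most $k$ sets, and hence a partition, of no greater cost.

\begin{theorem}\label{th:layout}
In $\Ot(n)$ time we can construct $\Ot(1)$ hierarchies, one of which has a layout of cost $\opt_k(P)$.
\end{theorem}

The idea is that two clusters can be very close, relative to their sizes, only if they are thin and point in opposite directions. Such clusters can be listed one after the other. The remaining clusters form well-separated sets, which become the atoms.

Fix an optimal partition into $k$ nonempty clusters. The following lemma rests on the submodularity of the perimeter, which also underlies the structural results in~\cite{fencing}.

\begin{lemma}\label{le:cycle}
Let $C_1,\dots,C_\ell$ be distinct clusters, let $p_i,q_i\in C_i$, and put $p_{\ell+1}:=p_1$. Then $\sum_i|p_iq_i|\leq\sum_i|q_ip_{i+1}|$.
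\end{lemma}
\begin{proof}
Merging the clusters does not lower the cost, so $\int(\sum_ih_{C_i}-\max_ih_{C_i})\leq0$. The integrand is nondecreasing in each $h_{C_i}$. The inequality therefore persists when $C_i$ is replaced by $\{p_i,q_i\}$. So $2\sum_i|p_iq_i|$ is at most the perimeter of the hull of all the points $p_i,q_i$. This is at most the length of the closed polygon $p_1q_1p_2q_2\cdots p_\ell q_\ell$.
\end{proof}

Starting from the clusters, repeatedly merge the two closest sets, where the distance between two sets is that of their closest pair of points. This defines a binary \emph{merge tree}. For a node $X$ with children $X'$ and $X''$, let $g(X):=\dist(X',X'')$. Call a segment of this length from $X'$ to $X''$ the \emph{link} of $X$, and let $a(X)$ be its endpoint in $X'$. The values $g$ do not decrease towards the root, and each child of $X$ is at distance $g(X)$ from the rest of $P$.

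Set $\gamma:=\pi/(13k)$, $M:=4k/(1-\cos\gamma)$, and $M':=M/\sin\gamma$. A node $X$ is \emph{straight} if both its children have diameter greater than $3Mg(X)$.

\begin{lemma}\label{le:straight}
Let $X$ be straight, $g:=g(X)$, and $a:=a(X)$. There is a direction $u$ such that the following hold for all $p\in X'$ and $q\in X''$.
\begin{enumerate}
\item[(i)] $|pa|+|aq|\leq|pq|+2kg$.
\item[(ii)] If $\max(|pa|,|aq|)\geq M'g$, then $q-p$ makes an angle of at most $3\gamma$ with $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
The links of $X$ and its descendants form a spanning tree on the clusters in $X$, and all have length at most $g$. Following this tree gives a polygonal path from $p$ through $a$ to $q$ that alternates between segments inside distinct clusters and links. By Lemma~\ref{le:cycle}, the segments inside clusters have total length at most $|pq|+kg$. This proves~(i).

Let $\psi$ be the angle between $a-p$ and $q-a$. The law of cosines gives
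\[
|pa|+|aq|-|pq|\ \geq\ \tfrac12\min(|pa|,|aq|)(1-\cos\psi).
\]
By~(i), we have $\psi\leq\gamma$ whenever $|pa|$ and $|aq|$ are both at least $Mg$. As $X$ is straight, there are points $p^*\in X'$ and $q^*\in X''$ that are this far from $a$. Let $u$ be the direction of $q^*-a$. If $|pa|\geq Mg$, then $a-p$ is within $\gamma$ of $u$. If $|aq|\geq Mg$, then $q-a$ is within $\gamma$ of $a-p^*$, and hence within $2\gamma$ of $u$.

Now write $q-p=(q-a)+(a-p)$. If both summands have length at least $Mg$, the sum is within $2\gamma$ of $u$. Otherwise the shorter one turns the longer one by at most $\arcsin(M/M')=\gamma$. This proves~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:layout}]
We first decide which clusters become parts and which go into atoms. Walk down the merge tree from the root. At a straight node, continue in both children. At any other internal node $X$, some child has diameter at most $3Mg(X)$; set it aside and continue in the other child. The leaves we reach are the \emph{main clusters}. If there are $m$ of them, we have visited $m-1$ straight nodes.

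Every node $A$ that was set aside satisfies
\begin{equation}\label{eq:aside}
\dist(A,P\setminus A)\geq\diam(A)/(3M).
\end{equation}
While one of these nodes is internal and has $g(A)>\diam(A)/(2k)$, replace it by its children, which again satisfy~\eqref{eq:aside}. Let $A_1,\dots,A_r$ be the resulting nodes, and let $k_j$ be the number of clusters in $A_j$. By optimality, these clusters have total perimeter $\opt_{k_j}(A_j)$. If $A_j$ is internal, then
\[
\diam(A_j)\ \leq\ \tfrac12\opt_{k_j}(A_j)+k\,g(A_j)\ \leq\ \tfrac12\opt_{k_j}(A_j)+\tfrac12\diam(A_j).
\]
So $\diam(A_j)\leq\opt_{k_j}(A_j)$, which also holds for a leaf. Thus the price of $A_j$ equals the cost of its clusters. It remains to find a hierarchy in which every $A_j$ is an atom and in which, ignoring the $A_j$, the main clusters are listed one after the other.

\mypara{Choosing the axes.}
Divide the directions modulo $\pi$ into $2k$ equal closed sectors. For each visited straight node, the arc of length $6\gamma<\pi/(2k)$ from Lemma~\ref{le:straight}(ii) meets at most two sectors. So some sector meets none of these arcs, and we try all sectors. We use skew coordinates in which this sector forms the second and fourth quadrants.

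Each visited straight node now has a \emph{left} and a \emph{right} child with the following property. For every pair of points to which Lemma~\ref{le:straight}(ii) applies, the point in the left child is smaller in both coordinates. Number the main clusters $B_1,\dots,B_m$ from left to right in the merge tree.

\mypara{Choosing the cells.}
Scale $P$ to diameter $1$. We define at most $k$ \emph{critical lengths}, each with an associated disk. A visited straight node $X$ contributes $g(X)$, with the disk of radius $M'g(X)$ around $a(X)$. Each $A_j$ with at least two points contributes its diameter, with a disk of that radius around one of its points. So does $P$ itself.

Let $\Gamma$ be a sufficiently large power of two, depending on $k$, and let $\Lambda:=\Gamma^{2k+2}$. For $j\in\{0,\dots,k\}$, consider nested grids of rhombi, parallel to the skew axes, with side lengths $\Gamma^{2j}\Lambda^i$ for $i\in\mathbb Z$. For each critical length $\ell$, at most one $j$ has a side length in $(\ell/\Gamma,\Gamma\ell)$. Hence, for some $j$, every critical length $\ell$ has a grid of side $s\geq\Gamma\ell$ with $s/\Lambda\leq\ell/\Gamma$. Let $s_0$ be this side length for $\ell=1$.

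Next we use the shifting technique of Chan~\cite{chan}. Let $T:=2k+1$, and shift all grids by $is_0/T$ in both coordinates, for $i\in\{0,\dots,T-1\}$. Since $T$ is odd, these shifts run through all multiples of $s/T$ modulo $s$, for every side length $s\leq s_0$. For large $\Gamma$, each disk has extent less than $s/T$ in both coordinates, where $s$ is the side of its grid. It therefore meets a line of that grid for at most two shifts. So some shift is good for all disks.

We try all $j$ and all shifts. The root is the cell of side $s_0$ that contains $P$, and we subdivide until the cell diameter is below the smallest distance in $P$. For the right choice, the disk of each critical length $\ell$ lies in a cell whose children have diameter less than $\ell/(3M)$. By~\eqref{eq:aside}, every $A_j$ is an atom; for a single point this is trivial. For a visited straight node $X$, denote the cell of its disk by $Q_X$.

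\mypara{Choosing the orders.}
The \emph{default order} lists the children of a cell by column, and within a column by row. Let $p\in B_i$ and $q\in B_j$ with $i<j$. Let $X$ be the lowest common ancestor of $B_i$ and $B_j$, which is straight, and let $Q$ be the smallest cell containing $p$ and $q$. We claim:
\begin{equation}\label{eq:default}
\text{the default order of $Q$ puts $p$ before $q$, unless $Q=Q_X$.}
\end{equation}
Indeed, if Lemma~\ref{le:straight}(ii) applies, then $p$ is smaller than $q$ in both coordinates. Otherwise both points lie in $Q_X$, and they lie in different children because $|pq|\geq g(X)$.

We show that every cell $Q$ has some order that is correct for all such pairs. For a child $R$ that meets a main cluster, let $\lo(R)$ and $\hi(R)$ be the smallest and largest index of such a cluster. Suppose that $\lo(R)\leq i<j\leq\hi(R)$. The lowest common ancestor $X$ of $B_i$ and $B_j$ then has $g(X)\leq\diam(R)$, so $Q\neq Q_X$. Hence~\eqref{eq:default} holds without exception for these $i,j$ in the cell $Q$.

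Assume that two children satisfy $\lo(R)<\hi(R')$ and $\lo(R')<\hi(R)$, say with $\lo(R)\leq\lo(R')$. The index pair $(\lo(R'),\hi(R))$ shows that $R'$ precedes $R$ in the default order. If $\lo(R)<\lo(R')$, the pair $(\lo(R),\lo(R'))$ shows the opposite. If $\lo(R)=\lo(R')$, the pair $(\lo(R),\hi(R'))$ shows the opposite. So there are no such children, and sorting lexicographically by $(\lo,\hi)$ gives a correct order.

Finally, we try all $\Ot(1)$ choices for the depths of the cells $Q_X$. At all other depths the default order is correct, by~\eqref{eq:default}. Suppose a cell at a chosen depth contains points $p,q$ of two main clusters, with lowest common ancestor $X$. By Lemma~\ref{le:straight}(i), it lies within distance $(2k+1)|pq|$ of $a(X)$. Thus the order matters for only $O(1)$ cells at the chosen depths.

Number the nonempty cells by integers with $O(\log\Delta)$ bits. Any $O(1)$ of these numbers are distinguished by $O(1)$ bit positions. We try all such sets of bit positions and all maps from bit patterns to orders. This gives $\Ot(1)$ hierarchies, one of which is as required. Each is built level by level in $\Ot(n)$ time.
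\end{proof}

\subsection{The algorithm}
By Theorem~\ref{th:layout}, it suffices to find a cheapest layout in a given hierarchy. We will do this in almost linear time, which leads to the following result.

\begin{theorem}\label{th:k}
For every $k$ there is a constant $c$ such that, for every fixed $\eps>0$, a minimum perimeter-sum partition of $n$ points of spread $\Delta$ into $k$ clusters can be computed in $O(n^{1+\eps}\log^c\Delta)$ time.
\end{theorem}

Assume for now that all prices are known, and fix $m$, $r$, and the budgets. A layout is then given by at most $k-1$ \emph{variables}, namely the cuts and the atoms. We repeatedly narrow down their possible values, in three steps.
\begin{enumerate}
\item Arrange the variables in groups that are geometrically separated.
\item Divide the range of each group into a constant number of pieces. For most combinations of pieces, the problem becomes structurally simpler.
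\item Use an exchange argument to cover the remaining combinations by a few smaller problems.
\end{enumerate}
To \emph{guess} something means to try all possibilities and keep the best result.

\subsubsection{Instances}
An \emph{instance} consists of the following data.
\begin{itemize}
\item Some variables are \emph{fixed}. The points of fixed atoms are deleted from the list and from all other atoms, whose prices stay unchanged.
\item Each free atom variable has a family of \emph{allowed} atoms, which always includes $\emptyset$.
\item All free cuts, and some of the free atom variables, are organized in \emph{cutting groups}. A cutting group has at least one cut, and an interval of the list as its \emph{range}. Its cuts may take any nondecreasing positions in the range, including its ends, and its allowed atoms lie in the range. The ranges are disjoint and have no fixed cut in their interior. They are placed so that every choice respects $b_1\leq\dots\leq b_{m-1}$.
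\item The other free variables are \emph{lateral}. The allowed atoms of a lateral variable avoid the ranges of the cutting groups, and they all lie in the same part.
\end{itemize}
A point is \emph{active} if it lies in a range or in an allowed atom. Let $N$ be the number of active points. Initially all variables form one cutting group whose range is the whole list; if $m=1$, they are all lateral instead. Every instance that we derive from another will only have solutions that are also solutions of the latter.

The part to which an inactive point belongs is determined by the instance. For each part we keep these points in the dynamic convex hull structure of Overmars and van~Leeuwen~\cite{ovl}, augmented with the perimeter. It supports updates in $O(\log^2n)$ time. Entering and leaving a derived instance thus takes $\Ot(N)$ time, and the cost of an instance without free variables can be read off directly.

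A \emph{state} of a group is a choice of values for its variables. A cutting group \emph{borders} the part before its first cut and the part after its last cut. Its \emph{contribution} to such a part consists of the points of its range that lie in the part and not in its atoms.

Consider two groups, with states $\alpha,\alpha'$ and $\beta,\beta'$, and fix the values of all other variables. Their \emph{mixed difference} is
\[
\cost(\alpha,\beta')+\cost(\alpha',\beta)-\cost(\alpha,\beta)-\cost(\alpha',\beta').
\]
The groups are \emph{independent} if this is always zero. We say that $q$ is \emph{beyond} $p$ in direction $\theta$ if $\langle q-p,u_\theta\rangle>0$.

A \emph{normal instance} has additional structure. Its lateral variables are organized in \emph{lateral groups}, each belonging to one part. A lateral group has a \emph{range} $U$, which is a subset of its part containing its allowed atoms. It also has an arc $\sigma$ of directions, of length at most $w:=1/32$, and two \emph{posts}, which are inactive points of its part. The ranges of all groups are disjoint, and the following hold.
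\begin{description}
\item[(N1)] Every part bordered by a cutting group contains an inactive point.
\item[(N2)] In a direction that is not interior to $\sigma$, no point of $U$ is beyond both posts. The arcs of different lateral groups of one part have disjoint interiors.
\item[(N3)] If a cutting group $Z$ borders the part of a lateral group $S$, there is a direction $\nu$ in which every point in the range of $Z$ is beyond every point of $U$ and both posts. Neither $\nu$ nor its opposite is interior to $\sigma$.
\item[(N4)] A graph $G$ is given whose edges are pairs $(S,Z)$ as in (N3). Every such pair that is not an edge of $G$ is independent.
\end{description}
By (N2), a lateral group affects the support function of its part only on its own arc. Hence any two lateral groups are independent.

The \emph{rank} of an instance is the tuple $(f,e,s,|G|)$. Here $f$ is the number of free variables, and $|G|$ is the number of edges of $G$. The number $e$ is the number of variables in cutting groups minus the number of these groups, and $s$ is the same quantity for lateral groups. For an instance that is not normal, the last two entries are $\infty$. Ranks are compared lexicographically, and their number is bounded in terms of~$k$.

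\begin{lemma}\label{le:solve}
For every $\eta>0$, a cheapest solution of any instance can be found in $\Ot(N^{1+\eta})$ time.
\end{lemma}

We prove this by induction on the rank, for all $\eta$ simultaneously. In particular, we can afford to solve $\Ot(1)$ instances of smaller rank whenever we wish.

\subsubsection{Two ways of refining an instance}
\mypara{Refining by marks.}
Suppose we mark $\Ot(1)$ positions in the ranges of the cutting groups, including the ends of each range. The marks divide the ranges into \emph{pieces}. For each variable of a cutting group, we guess one of two things. Either we guess a special value and fix it; the special values are the marks, the atoms with points on both sides of a mark, and $\emptyset$. Or we guess the piece that contains the value, in its interior in the case of a cut.

The variables assigned to one piece form a new cutting group if they include a cut, and they become lateral otherwise. This yields $\Ot(1)$ instances that together contain all solutions. Each has smaller $(f,e)$, unless every group stays together in a single piece of at least two points.

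\mypara{Refining by caps.}
Let $E$ be a finite set. Choose $O(1)$ directions $\varphi_0,\varphi_1,\dots$ in cyclic order, with consecutive ones at most $w$ apart. Let the \emph{post} $p_j$ be a vertex of $\ch(E)$ that is extreme in direction $\varphi_j$, and let $W$ be the convex hull of the posts.

The \emph{cap} of the sector $[\varphi_j,\varphi_{j+1}]$ is the set of points of $E$ strictly outside the edge $p_jp_{j+1}$ of $W$; it is empty if $p_j=p_{j+1}$. The cap lies in the triangle bounded by this edge and the two supporting lines. Therefore the caps are disjoint. Moreover, in a direction that is not interior to the sector, no point of the cap is beyond both $p_j$ and $p_{j+1}$.

\begin{lemma}\label{le:cap}
If a nonempty set $Y\subseteq E$ is not contained in one cap, then
\[
\int_0^{2\pi}\max(h_Y-h_W,0)\ \leq\ \diam(Y).
\]
\end{lemma}
\begin{proof}
Let $d:=\diam(Y)$. The components of $\ch(E)\setminus W$ are the regions outside the individual edges of $W$. So $\ch(Y)$ meets $W$ in some point $o$, and every point of $Y$ is within distance $d$ of~$W$.

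For a cap that meets $Y$, let $\delta_j\leq d$ be the largest distance from its edge to a point of $Y$ in the cap. On the corresponding sector the integrand is at most $\delta_j$, and on all other sectors it is zero. The sectors with $\delta_j\leq2wd$ contribute at most $4\pi wd$ in total.

Suppose that $\delta_j>2wd$. The triangle containing the cap has base angles at most $w$. The projection of the farthest point onto the edge is therefore at distance at least $\delta_j/\tan w>d$ from both endpoints. Hence the edge has a portion of length $2d$ inside the disk of radius $3d$ around $o$. The boundary of $W$ has length at most $6\pi d$ inside this disk, so there are at most nine such sectors. Each contributes at most $wd$. The total is at most $(4\pi+9)wd\leq d$.
\end{proof}

Suppose that the allowed atoms of some lateral variables lie in $E$, and that no other variable can remove a point of $E$. We first try each way of fixing one of these variables to $\emptyset$ or to an atom that contains a post. This gives $\Ot(1)$ instances with smaller $f$.

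In all other solutions the posts remain in the part. If such a solution uses an atom that is not contained in a cap, replace that atom by $\emptyset$. By Lemma~\ref{le:cap}, the perimeter grows by at most the diameter of the atom, which is at most the price saved. It therefore suffices to guess a nonempty cap for each variable. The variables assigned to one cap form a lateral group, with the cap as range, its sector as arc, and its two posts as posts.

\subsubsection{Solving an instance}
\mypara{Step 1: Making the instance normal.}
If the instance is not normal, we place marks that cut off the first and the last point of each range. Further marks divide the rest of the range into the point sets of $O(\log\Delta)$ cells. We refine by these marks, and only need to consider the outcomes with unchanged $(f,e)$. There the points that were cut off establish (N1). Each range now consists of all points of one cell, its \emph{frame}.

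For each part, we then refine by caps, where $E$ is the union of the allowed atoms of its lateral variables. We include the normals of the grid lines among the directions. The part is bordered by at most two cutting groups. The lines through the sides of their frames cut the plane into $O(1)$ half-open convex regions. Only $O(1)$ edges of $\ch(E)$ join different regions, and we add directions so that both endpoints of each such edge are posts.

Each nonempty cap now lies in one region together with its posts. This region is not a frame, so it is separated from each of the two frames by a grid line. This gives (N3), and (N2) holds by the properties of caps. We let $G$ contain all pairs $(S,Z)$ as in (N3). The resulting instances are normal and hence have smaller rank.

\mypara{Step 2: Dividing the ranges.}
Now consider a normal instance with $\kappa$ groups, whose ranges have sizes $n_1,\dots,n_\kappa$. Let $t$ be a constant to be chosen later. If some $n_i$ is less than $3t$, we guess the state of that group among $\Ot(1)$ possibilities and are done. Assume this is not the case.

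For a lateral group $i$, let $E$ consist of its range and its posts. We choose $O(t)$ directions in $\sigma$, including its ends, so that each cap has at most $n_i/t$ points. To find them, walk along the boundary of $\ch(E)$ from one post towards the other. In each round, advance to the last vertex for which the cap is still small enough, and make this vertex and its successor posts. Every round but the last uses up more than $n_i/t$ points. By (N2), additional directions outside $\sigma$ only produce empty caps. The \emph{pieces} of the group are its nonempty caps, in their order along $\sigma$.

For a cutting group $i$, we place $O(t)$ marks so that each piece has between $2$ and $n_i/t$ points. We then add the following marks, for each edge $(S,Z)$ of $G$ and each direction $\varphi_j$ chosen in the arc of $S$. Traverse the range of $Z$, starting at the end next to the part of $S$. If there is a point beyond $p_j$ in direction $\varphi_j$, mark the positions on both sides of the first such point.

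We refine by these marks and caps. If a variable gets fixed or a cutting group splits, then $(f,e)$ decreases. If only lateral groups split, we obtain a normal instance with smaller $s$, in which we let $G$ contain all pairs again. The remaining outcomes assign one piece to each group. We call them \emph{boxes}. There are $O(1)$ boxes, and each is a normal instance.

Consider an edge $(S,Z)$ of $G$. Number the directions of $S$ starting from the end of $\sigma$ that is nearer to the direction $\nu$ of (N3). Say that $Z$ \emph{covers} $\varphi_j$ if its contribution contains a point beyond $p_j$ in direction $\varphi_j$. Because of the added marks, this depends only on the piece of $Z$.

Let $q$ be a point in the range of $Z$, and let $p$ be a post or a point in the range of $S$. By (N3), if $q$ is beyond $p$ in a direction of $\sigma$, then it is beyond $p$ in all earlier directions of $\sigma$, since these lie between that direction and $\nu$. Hence the covered directions form an initial segment, and this segment grows with the contribution.

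Suppose a box assigns to $S$ the cap of the sector $[\varphi_j,\varphi_{j+1}]$. The edge $(S,Z)$ is \emph{tight} in this box if $Z$ covers $\varphi_j$ but not $\varphi_{j+1}$. If it is not tight, one of the following holds.
\begin{itemize}
\item $Z$ does not cover $\varphi_j$. Then no point of its contribution is beyond $p_j$ anywhere in the sector. So $Z$ has no effect on the only directions that $S$ can affect.
\item $Z$ covers $\varphi_{j+1}$. Then some point of its contribution is beyond the entire cap throughout the sector. So $S$ has no effect on the perimeter.
\end{itemize}
In both cases $S$ and $Z$ are independent in the box. We can delete the edge from $G$, and the box has smaller rank. We are left with the \emph{tight boxes}, in which all edges of $G$ are tight.

\mypara{Step 3: Searching the tight boxes.}
From now on, each solution is considered together with a tight box that contains it. Suppose that the pieces of each group are linearly ordered, and that solutions $\bx$ and $\by$ use different pieces in every group. Let $\bx\wedge\by$ be the solution that takes, in each group, the state with the earlier piece. Let $\bx\vee\by$ take the state with the later piece.

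\begin{lemma}\label{le:exchange}
We can give the pieces of each group their natural order or its reverse so that the following holds. If $\bx$ and $\by$ lie in tight boxes and use different pieces in every group, then $\bx\wedge\by$ and $\bx\vee\by$ lie in tight boxes, and
\[
\cost(\bx\wedge\by)+\cost(\bx\vee\by)\ \leq\ \cost(\bx)+\cost(\by).
\]
\end{lemma}
\begin{proof}
Add to $G$ an edge between any two cutting groups that border a common part and have no common neighbor in $G$. The added edges lie on no cycle. Take a spanning forest of the resulting graph, and choose the orders along it by two rules. For an edge $(S,Z)$, the caps of $S$ advance away from $\nu$ in the same order in which the contribution of $Z$ grows. For an added edge, the two contributions to the common part grow in the same order.

If an edge $(S,Z)$ is tight, then the cap of $S$ lies where the covered initial segment ends. So for a forest edge of this kind, $\bx$ is earlier than $\by$ in $S$ exactly when it is earlier in $Z$. Let $\mathcal A$ be the set of groups in which $\bx$ is earlier. The forest spans every component of $G$, so $\mathcal A$ is a union of components of $G$. Thus $\bx\wedge\by$ and $\bx\vee\by$ copy each component from one of the two solutions, and they lie in tight boxes.

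Changing one group at a time, we can write $\cost(\bx)+\cost(\by)-\cost(\bx\wedge\by)-\cost(\bx\vee\by)$ as a sum of mixed differences. There is one for each pair of a group in $\mathcal A$ and a group outside $\mathcal A$, and in each of them the primed states are the later ones. By (N2) and (N4), such a term vanishes unless it belongs to two cutting groups that border a common part.

Two such groups lie in different components of $G$, so they are joined by an added edge. States in different pieces have nested contributions, because the cuts and atoms of a state lie within its piece. By the second rule, both contributions grow from the unprimed to the primed state, or both shrink. The mixed difference is therefore the integral of
\[
\max(c,a,b')+\max(c,a',b)-\max(c,a,b)-\max(c,a',b').
\]
Here $a\leq a'$ and $b\leq b'$ are the support functions of the contributions, taken to be $-\infty$ for the empty set. The function $c$ is the support function of the rest of the part, which is finite by (N1). This expression is nonnegative.
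\end{proof}

Assume there is a tight box, as otherwise we are done. Let group $1$ be a lateral group if there is one. Call a piece of group $1$ \emph{relevant} if it occurs in a tight box. If there is no lateral group, then $G$ is empty and all pieces are relevant. Choose a relevant piece $J$ such that the relevant pieces on either side of $J$ contain at most $n_1/2$ points.

Fix group $1$ to an arbitrary state in $J$. Under this restriction, solve every tight box that uses $J$; these instances have smaller $f$. Let $\by$ be the best solution found. We now recurse on the following instances, skipping those with an empty range.
\begin{itemize}
\item For each $i$, the instance in which group $i$ is restricted to the piece used by $\by$, and the other groups are unchanged.
\item The instance in which every group is restricted to its pieces before the one used by $\by$, and the instance in which every group is restricted to its pieces after it. In both, group $1$ keeps only relevant pieces.
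\end{itemize}
A restricted cutting group has an interval as its range. A restricted lateral group has a union of caps as its range, the span of their sectors as its arc, and the posts at the ends of this span. Conditions (N1)--(N4) are inherited, so these instances are normal and have the same rank.

To see that they suffice, let $\bx$ be a cheapest solution in a tight box. If $\bx$ shares a piece with $\by$, it lies in an instance of the first kind. Otherwise, assume by symmetry that $\bx$ is earlier than $\by$ in group $1$. Then $\bx\vee\by$ lies in a tight box and agrees with $\by$ in group $1$, so $\cost(\bx\vee\by)\geq\cost(\by)$. Lemma~\ref{le:exchange} gives $\cost(\bx\wedge\by)\leq\cost(\bx)$. The solution $\bx\wedge\by$ either shares a piece with $\by$ or is earlier in every group. In both cases it lies in one of our instances.

\begin{proof}[Proof of Lemma~\ref{le:solve}]
Correctness has been shown above, so it remains to bound the time. An instance that is not normal reduces to $\Ot(1)$ instances of smaller rank. For a normal instance, let $\zeta:=\eta/k$ and
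\[
\Psi:=(n_1+\dots+n_\kappa)\,(n_1\cdots n_\kappa)^\zeta.
\]
Apart from the recursive calls of Step~3, we spend $\Ot(N)$ time and solve $\Ot(1)$ instances of smaller rank. By the induction hypothesis with exponent $\zeta$, this takes $\Ot(N^{1+\zeta})=\Ot(\Psi)$ time.

Each recursive call of the first kind shrinks one range by a factor $t$, so its value of $\Psi$ is at most $t^{-\zeta}\Psi$. The two calls of the second kind have disjoint ranges, and both halve $n_1$. Their values therefore sum to at most $2^{-\zeta}\Psi$. Choose $t$ so that $2^{-\zeta}+kt^{-\zeta}<1$. The total value of $\Psi$ then decreases geometrically from one level of the recursion to the next, and the running time is $\Ot(\Psi)=\Ot(N^{1+\eta})$.

The choice of $t$ affects only constant factors. Each decrease in rank adds to the exponent of $\log\Delta$ an amount that depends only on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:k}]
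We use induction on $k$; for $k=1$ we compute a convex hull. Construct the hierarchies of Theorem~\ref{th:layout}. Their atoms have total size $\Ot(n)$ and spread at most $\Delta$, and all budgets are less than $k$. By induction, all prices and the corresponding partitions can be computed in $\Ot(n^{1+\eps})$ time. For each hierarchy and each choice of $m$, $r$, and budgets, Lemma~\ref{le:solve} finds a cheapest layout in $\Ot(n^{1+\eps})$ time. By Theorem~\ref{th:layout}, the best of these layouts yields an optimal partition.
\end{proof}

\section{Concluding remarks}
Theorem~\ref{th:two} matches the $\Omega(n\log n)$ lower bound noted in~\cite{abbmm}, so the bipartition problem has complexity $\Theta(n\log n)$ in the algebraic computation tree model. Used as the exact subroutine in the approximation scheme of~\cite{abbmm}, it gives a $(1+\eps)$-approximation in $O(n+\eps^{-2}\log(1/\eps))$ time.

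The constants in Theorem~\ref{th:k} are very large, and the algorithm is not meant to be practical. Unlike Theorem~\ref{th:two}, its bound depends on the spread, and we have not been able to remove this dependence. With unbounded spread, a point can lie in a linear number of nested atoms, and we can afford neither to price them all nor to guess among them. It remains open whether the problem can be solved in $O(n\log n)$ time for every fixed $k$ and arbitrary real coordinates.

\end{document}
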